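\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{La}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newenvironment{Prf}{\begin{proof}[\normalfont\bfseries Proof]}{\end{proof}}

\newcommand{\mset}[1]{\{\!\{ #1 \}\!\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Li}{\mathrm{Li}}

\begin{document}
\title{Irreducible representations with the same restriction to a principal
$A_1$-subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\"ubeck showed that, outside type $A$, the restriction to a principal
$A_1$-subgroup determines the irreducible representations of a simple complex
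algebraic group up to graph automorphisms, except in the types $D_{4^m}$,
$m\geq 2$. We prove that in these types at most two representations share a
restriction, again up to graph automorphisms. This is optimal. For the single
type $D_{256}$ we only obtain the bound three. The result follows from a
theorem on multisets with equal pairwise sums, see Theorems~\ref{thmMain}
and~\ref{thmSums}.
\end{abstract}

\section{Introduction}\label{secIntro}

Let $G$ be a simple simply-connected algebraic group over $\C$, and let
$V(\lambda)$ be its irreducible module with highest weight $\lambda$. Fix a
principal $A_1$-subgroup of $G$, that is, an image of $\mathrm{SL}_2$ which
contains a regular unipotent element. We denote by $N(G)$ the largest number of
dominant weights $\lambda$, no two of them related by a graph automorphism,
whose modules $V(\lambda)$ have isomorphic restrictions to this subgroup.

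In response to a question of Serre, L\"ubeck~\cite[Thm.~1]{luebeck} proved that
$N(G)\geq 2$ for the types $A_l$ with $l\geq 5$ and $D_l$ with $l=4^m$,
$m\geq 2$, and that $N(G)=1$ for all other types. In type $A_l$ the number
$N(G)$ counts homometric sets~\cite[Rem.~18]{luebeck}, and it is known to be
unbounded as $l$ varies~\cite{lss}. We show that type $D$ behaves differently.

\begin{Thm}\label{thmMain}
Let $G$ be of type $D_l$ with $l=4^m$, $m\geq 2$. If $l\neq 256$ then
$N(G)=2$. If $l=256$ then $2\leq N(G)\leq 3$.

In particular, $N(G)\leq 3$ for every $G$ which is not of type $A$.
\end{Thm}

We expect the value $2$ also for $D_{256}$, but we have not been able to prove
this, see Remark~\ref{remGap}.

For a finite multiset $Z$ in a torsion-free abelian group let $P(Z)$ be the
multiset of the sums of two entries in different positions. Let $F(n)$ be the
largest number of multisets $Z$ of size $n$ with the same $P(Z)$. We deduce
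Theorem~\ref{thmMain} from the following statement.

\begin{Thm}\label{thmSums}
Let $n\geq 4$ be a power of $2$. If $n\notin\{8,512\}$ then $F(n)=2$.
Furthermore, $F(8)=3$ and $2\leq F(512)\leq 3$.
\end{Thm}

Selfridge and Straus~\cite{selfstraus} proved that $F(n)\geq 2$ if and only if
$n$ is a power of $2$. Gordon, Fraenkel and Straus~\cite{gfs} found three
multisets for $n=8$, and left open whether this can happen for a larger $n$.
Boman, Bolker and O'Neil~\cite{bbo} showed $F(n)\leq n-2$, which gives
$N(G)\leq 2l-2$ in type $D_l$. This linear bound and the question about three
multisets were posed again in 2008 by Chen and Lagarias~\cite{chenlag}. As we
recall it, the discussion printed with the solution lists as open both the
existence of three multisets for $n>8$ and that of four multisets for any
$n>2$. It credits R.~Stong with the reduction of the first question to odd
powers of $2$, which reappears in Lemma~\ref{laShape}. We point out that the
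survey~\cite[\S2]{fomin} also ascribes to~\cite{bbo} the bound $2$ for all
$n\neq 8$. We were not able to consult~\cite{bbo}. This ascription conflicts
with the later account in~\cite{chenlag}, we know of no proof of such a bound,
and nothing below depends on it.

In Section~\ref{secTriples} we show that three multisets of size $n=2^{k-1}$
with the same pairwise sums yield a three-term identity between products of
cyclotomic polynomials. Section~\ref{secRoots} studies such products near roots
of unity of prime power order. In Section~\ref{secGeneral} we conclude that
$B_k/k$ has numerator $\pm1$, where $B_k$ is the Bernoulli number. For $n>8$
this leaves only $k=6,8,10,14$. Three of these values are excluded in
Section~\ref{secSmall} by means of a prime divisor of $B_{2k}$. In
Section~\ref{secFour} we exclude four multisets and finish the proofs.

\subsection{Notation}\label{secNotation}

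We write $v_p$ for the $p$-adic valuation, $\Phi_q$ for the $q$-th cyclotomic
polynomial and $\theta=t\,\frac{d}{dt}$. The order of a rational function
$y(t)$ at $\zeta\neq0$ is the order of $y(\zeta e^x)$ at $x=0$. If $y$ is
regular at $\zeta$ then the $j$-th derivative of $y(\zeta e^x)$ at $x=0$ is
$(\theta^jy)(\zeta)$. The Bernoulli numbers are defined by
$x/(e^x-1)=\sum_j B_jx^j/j!$. For even $j$ they are non-zero. For these
numbers, for Dirichlet $L$-functions and for $p$-adic power series we refer
to~\cite[Ch.~4, 5, 7]{washington}.

\subsection{Restrictions and pairwise sums}\label{secReduction}

Let $G$ be of type $D_l$, $l\geq5$, with positive coroots
$\varepsilon_i\pm\varepsilon_j$, $i<j$, and let $\rho$ be half the sum of the
positive roots. To a dominant weight $\lambda$ we attach the multiset
\[ Z(\lambda)=\mset{\pm\langle\lambda+\rho,\varepsilon_i\rangle \mid
   1\leq i\leq l} \]
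of $2l$ rational numbers. By~\cite[Cor.~7 and \S5]{luebeck} the restrictions of
$V(\lambda)$ and $V(\mu)$ are isomorphic if and only if
$P(Z(\lambda))=P(Z(\mu))$. Moreover, $Z(\lambda)=Z(\mu)$ if and only if
$\lambda$ and $\mu$ are equal or related by the graph automorphism. Hence
\begin{equation}\label{eqNF}
N(G)\leq F(2l).
\end{equation}

As noted in~\cite{gfs}, it suffices to consider multisets of integers. Indeed,
a finitely generated torsion-free abelian group has a homomorphism to $\Z$
which is injective on any given finite subset.

\section{Description of triples}\label{secTriples}

Following Lambek and Moser~\cite{lambek} we identify a multiset $Z$ of integers
with the Laurent polynomial $f=\sum_{z\in Z}t^z$. Then $P(Z)$ corresponds to
$(f(t)^2-f(t^2))/2$. So $f$ and $g$ have the same pairwise sums if and only if
\begin{equation}\label{eqPair}
(f-g)(t^2)=(f-g)(t)\cdot(f+g)(t).
\end{equation}

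Let $n\geq2$, and suppose that three different multisets $f_1,f_2,f_3$ of size
$n$ have the same pairwise sums. Each entry occurs in $n-1$ pairs, so the three
multisets have the same sum. After multiplying all entries by $n$ and
translating them, this sum is $0$. We then call $(f_1,f_2,f_3)$ a
\emph{triple of size $n$}. Such a triple is fixed until the end of
Section~\ref{secSmall}. With indices modulo $3$ we put
\[ u_i=f_{i+1}-f_{i+2}\neq0,\qquad w_i=f_{i+1}+f_{i+2}. \]
Then
\begin{equation}\label{eqBasic}
u_i(t^2)=u_i(t)\,w_i(t),\qquad u_1+u_2+u_3=0,\qquad w_{i+2}-w_{i+1}=u_i.
\end{equation}

\begin{La}\label{laShape}
We have $n=2^{k-1}$ for an even number $k$. For $i=1,2,3$ there is a finitely
supported sequence of integers $e_i=(e_{i,a})_{a\geq1}$ with $\sum_a e_{i,a}=k$
and
\[ u_i=\pm\prod_a\left(t^{a/2}-t^{-a/2}\right)^{e_{i,a}},\qquad
   w_i=\prod_a\left(t^{a/2}+t^{-a/2}\right)^{e_{i,a}}. \]
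\end{La}
\begin{Prf}
By~\eqref{eqBasic} the finite set of non-zero roots of $u_i$ is closed under
squaring, so it consists of roots of unity. A comparison of highest terms shows
that $w_i$ has leading coefficient $1$ and the same degree as $u_i$. So only
one of $f_{i+1}$, $f_{i+2}$ reaches this degree, and $u_i$ has leading
coefficient $\pm1$. Thus $u_i$ is, up to sign and a power of $t$, a product of
cyclotomic polynomials, and we can write
\[ u_i=\pm t^{-b}\prod_a(t^a-1)^{e_{i,a}},\qquad
   w_i=t^{-b}\prod_a(t^a+1)^{e_{i,a}} \]
with integers $b$ and $e_{i,a}$. From $(\theta w_i)(1)=0$ we get
$b=\frac12\sum_a a\,e_{i,a}$. From $w_i(1)=2n$ we get $2n=2^k$ with
$k=\sum_ae_{i,a}$.

All $w_i$ are invariant under $t\mapsto t^{-1}$, and so is
$u_i=w_{i+2}-w_{i+1}$. The product formula gives $u_i(t^{-1})=(-1)^ku_i(t)$, so
$k$ is even.
\end{Prf}

In particular, the $u_i$ and $w_i$ are real on the unit circle. The order of
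$u_i$ at a primitive $q$-th root of unity is
$m_i(q)=\sum_{q\mid a}e_{i,a}$. We have $m_i(1)=k$, and
\[ u_i(e^x)=c_ix^k+O(x^{k+1})\qquad\textrm{with}\quad
   c_i=\pm\prod_a a^{e_{i,a}}. \]
Therefore, for every prime $p$,
\begin{equation}\label{eqVal}
v_p(c_i)=\sum_{s\geq1}m_i(p^s).
\end{equation}

\begin{La}\label{laOdd}
Let $\zeta$ be a root of unity of odd order $q$. Then $w_i(\zeta)\neq0$ and
$m_i(q)\leq k$ for all $i$. The numbers $m_1(q),m_2(q),m_3(q)$ are all equal,
or two of them are $0$.
\end{La}
\begin{Prf}
Let $\sigma$ be the automorphism $\zeta\mapsto\zeta^2$ of $\Q(\zeta)$. Write
$u_i(\zeta e^x)=\alpha x^m+\ldots$ with $m=m_i(q)$ and
$0\neq\alpha\in\Q(\zeta)$. Then
$u_i(\zeta^2e^{2x})=2^m\sigma(\alpha)x^m+\ldots$, and~\eqref{eqBasic} yields
$w_i(\zeta)=2^m\sigma(\alpha)/\alpha$. This number is non-zero and has norm
$2^{m\varphi(q)}$. All its conjugates have absolute value at most $w_i(1)=2^k$,
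so $m\leq k$.

If $m_i(q)>0$ then $w_{i+1}(\zeta)=w_{i+2}(\zeta)$, and a comparison of norms
shows $m_{i+1}(q)=m_{i+2}(q)$. This implies the last statement.
\end{Prf}

\section{Cyclotomic products near roots of unity}\label{secRoots}

For a finitely supported sequence $d=(d_a)_{a\geq1}$ of rational numbers we
define
\[ \Lambda_d(t)=\sum_ad_a\log|t^a-1|\quad(|t|=1),\qquad
   \Delta_d(t)=\sum_ad_a(t^a+t^{-a}), \]
and $m_d(q)=\sum_{q\mid a}d_a$. For example, $\Lambda_{e_i}=\log|u_i|$. If
$\zeta$ has order $q$ and $m_d(q)=0$ then the logarithmic singularities at
$\zeta$ cancel. For small purely imaginary $x$ we then have a convergent
expansion
\[ \Lambda_d(\zeta e^x)=\sum_{j\geq0}\gamma_j(\zeta)\,\frac{x^j}{j!}. \]
The aim of this section is to transfer the vanishing of these coefficients to
the Laurent polynomial $\Delta_d$. Throughout, $p$ is an odd prime.

\begin{Def}\label{defFlat}
Let $s\geq0$ and $M\geq1$. We call $d$ \emph{$M$-flat at level $s$} if
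$m_d(p^s)=0$ and there is one constant $C$ such that
$\Lambda_d(\zeta e^x)=C+O(x^M)$ for all $\zeta$ of order $p^s$.
\end{Def}

At level $0$ we use the expansion
\begin{equation}\label{eqSinh}
\log\frac{e^{x/2}-e^{-x/2}}{x}
   =\sum_{j\geq2\textrm{ even}}\frac{B_j}{j}\,\frac{x^j}{j!}.
\end{equation}
For $m_d(1)=0$ it yields
\begin{equation}\label{eqLevelZero}
\gamma_j(1)=\frac{B_j}{2j}\,(\theta^j\Delta_d)(1)
\qquad\textrm{for even } j\geq2,
\end{equation}
while $(\theta^j\Delta_d)(1)=0$ for $j=0$ and for odd $j$. So, if $d$ is
$M$-flat at level $0$, then $\Delta_d$ has order at least $M$ at $1$.

The next lemma is a version with derivatives of Franz's independence lemma for
cyclotomic numbers~\cite{franz}, and it is proved by the same classical method.
Cyclotomic units were applied to the related problem of recovering a multiset
from all its subset sums in~\cite{cipglaudo}.

\begin{La}\label{laFranz}
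Let $s\geq1$. Assume that $m_d(p^i)=0$ for $0\leq i\leq s$, and that $d$ is
$M$-flat at the levels $0$ and $s$. Then for all $\zeta$ of order $p^s$ and
$0\leq j<M$ we have
\[ \Gamma_j(\zeta):=\sum_{i=0}^{s-1}p^{i(j-1)}\,
   (\theta^j\Delta_d)(\zeta^{p^i})=0. \]
\end{La}
\begin{Prf}
For a root of unity $\xi$ let $\Li_z(\xi)$ be the analytic continuation in $z$
of $\sum_{\nu\geq1}\xi^\nu\nu^{-z}$. We use the standard expansion
\[ \log(1-\xi e^x)=-\sum_{j\geq0}\Li_{1-j}(\xi)\,\frac{x^j}{j!}, \]
where for $\xi=1$ the term with $j=0$ has to be replaced by $\log(-x)$. Fix
$j<M$, and let $D_\zeta(z)$ be the continuation of
$\sum_{\nu\geq1}(\theta^j\Delta_d)(\zeta^\nu)\,\nu^{-z}$. For $|t|=1$ we have
$2\log|t^a-1|=\log(1-t^a)+\log(1-t^{-a})$. Together with $m_d(p^s)=0$ this
gives
\[ \gamma_j(\zeta)=-\tfrac12D_\zeta(1-j)\quad(j\geq1),\qquad
   \gamma_0(\zeta)=-\tfrac12D_\zeta(1)+\sum_{p^s\mid a}d_a\log a. \]
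By flatness at level $s$, the number $D_\zeta(1-j)$ is zero if $j\geq1$, and it
is independent of $\zeta$ if $j=0$.

Write $\nu=p^i\nu'$ with $p\nmid\nu'$. The terms of $D_\zeta$ with $i\geq s$
vanish, because $(\theta^j\Delta_d)(1)=0$. So for a Dirichlet character $\chi$
modulo $p^s$, with $b$ running through $(\Z/p^s\Z)^\times$, we get
\[ \sum_b\bar\chi(b)D_{\zeta^b}(z)=L(z,\chi)\sum_b\bar\chi(b)
   \sum_{i=0}^{s-1}p^{-iz}(\theta^j\Delta_d)(\zeta^{bp^i}). \]
Put $\widehat\Gamma(\chi)=\sum_b\bar\chi(b)\Gamma_j(\zeta^b)$. Evaluating at
$z=1-j$ we obtain $L(1-j,\chi)\,\widehat\Gamma(\chi)=0$, unless $j=0$ and
$\chi$ is trivial.

We show $\widehat\Gamma(\chi)=0$ for all $\chi$, which proves the lemma. Since
$\Gamma_j(\zeta^{-1})=(-1)^j\Gamma_j(\zeta)$ we may assume $\chi(-1)=(-1)^j$.
If $\chi$ is non-trivial then $L(z,\chi)$ is the $L$-function of a primitive
character, and $L(1-j,\chi)\neq0$ by the functional equation and Dirichlet's
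theorem on the values at $1$. If $\chi$ is trivial and $j\geq2$ is even then
$L(1-j,\chi)=(p^{j-1}-1)B_j/j\neq0$. Finally, let $\chi$ be trivial and $j=0$.
The sum $\sum_b\zeta^{abp^i}$ depends on $a$ only through $\gcd(a,p^s)$. By
assumption the $d_a$ with a fixed value of this gcd add up to $0$. So
$\widehat\Gamma(\chi)=0$ in this case as well.
\end{Prf}

\begin{Cor}\label{corFranz}
If $d$ is $M$-flat at all levels $0,1,\ldots,s$ then $\Delta_d$ has order at
least $M$ at every $p^s$-th root of unity.
\end{Cor}
\begin{Prf}
We use induction on $s$. The case $s=0$ was noted above. For $s\geq1$ and
$j<M$ the terms with $i\geq1$ in $\Gamma_j(\zeta)$ vanish by induction, so
$(\theta^j\Delta_d)(\zeta)=0$.
\end{Prf}

\section{The general case}\label{secGeneral}

We compare $\Lambda_d$ and $\Delta_d$ in the $p$-adic unit disc around $1$. The
way we pass between a power series and its logarithm is taken from the theory
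of cyclotomic units, see~\cite{coleman}. The integrality argument is that of
Dwork's lemma~\cite[IV.2]{koblitz}.

\begin{Pro}\label{proFirst}
If there is a triple of size $2^{k-1}$ then $v_p(B_k/k)\leq0$ for every odd
prime $p$.
\end{Pro}
\begin{Prf}
Since $w_i(t)=u_i(t^2)/u_i(t)$, there is a sequence of integers $d$ with
$\Lambda_d=\log|w_2/w_1|$. By Lemma~\ref{laOdd} we have $m_d(p^i)=0$ for all
$i\geq0$. Furthermore,
\[ \frac{w_2}{w_1}=1+\frac{u_3}{w_1}. \]
So $\Lambda_d(e^x)=2^{-k}c_3x^k+O(x^{k+1})$, and $d$ is $m_3(p^s)$-flat at
level $s$ whenever $m_3(p^s)\geq1$. Put $\Delta=\Delta_d$ and $T=t-1$.
By~\eqref{eqLevelZero},
\begin{equation}\label{eqDelta}
\Delta=\delta T^k+O(T^{k+1})\qquad\textrm{with}\quad
\delta=2^{1-k}\,\frac{k}{B_k}\,c_3.
\end{equation}
Hence it is enough to show $v_p(\delta)\geq v_p(c_3)$.

\emph{An auxiliary series.} Embed the algebraic numbers into $\C_p$, and let
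\[ H(t)=\sum_{i\geq0}p^{-i}\Delta(t^{p^i}). \]
On each disc $|T|\leq\eta<1$ we have $|t^{p^i}-1|\leq C_\eta\,p^{-i}$ with a
constant $C_\eta$. Since $k\geq2$, the series converges uniformly on this disc.
So $H$ is a power series in $\Q_p[[T]]$ which converges for $|T|<1$. It
satisfies
\[ H(t^{-1})=H(t),\qquad pH(t)-H(t^p)=p\Delta(t),\qquad
   H=\frac{\delta}{1-p^{k-1}}\,T^k+O(T^{k+1}). \]
Let $\zeta$ have order $p^s$, $s\geq1$, and let $j<m_3(p^s)$. Then $j<k$ by
Lemma~\ref{laOdd}, so termwise differentiation gives
$(\theta^jH)(\zeta)=\Gamma_j(\zeta)$. By Lemma~\ref{laFranz} this is $0$. Thus
$H$ has order at least $m_3(p^s)$ at $\zeta$.

\emph{Integrality.} Let $U=\exp H=\sum_{\nu\geq0}b_\nu T^\nu$ as a formal power
series. Then $b_0=1$, $b_1=0$ and
\[ U(t)^p=U(t^p)\exp(p\Delta),\qquad \exp(p\Delta)\in1+p\,\Z_p[[T]]. \]
We claim that all $b_\nu$ lie in $\Z_p$. Let $\nu\geq2$, and assume that
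$U_0=\sum_{i<\nu}b_iT^i$ has coefficients in $\Z_p$. Since
$t^p-1=pT+\ldots+T^p$, comparing the coefficients of $T^\nu$ shows that
$(p-p^\nu)b_\nu$ is the coefficient of $T^\nu$ in
$U_0(t^p)\exp(p\Delta)-U_0(t)^p$. This series is divisible by $p$. So
$b_\nu\in\Z_p$, and the claim follows by induction. In particular, $U$
converges for $|T|<1$, and $\log U=H$ on this disc.

\emph{Zeroes of $U-1$.} Let $\zeta$ have order $p^s$, where $s\geq1$ and
$m_3(p^s)\geq1$. Then $\log U(\zeta)=0$. So $U(\zeta)$ is a root of unity of
$p$-power order in $\Q_p(\zeta)$, that is, a power of $\zeta$. It is fixed by
the automorphism $\zeta\mapsto\zeta^{-1}$, because $U(t^{-1})=U(t)$. As $p$ is
odd, $U(\zeta)=1$. From $\theta U=U\cdot\theta H$ we now see that $U-1$ has
order at least $m_3(p^s)$ at $\zeta$.

By Weierstrass division, $U-1$ is divisible in $\Z_p[[T]]$ by
\[ T^k\prod_{s\geq1}\Phi_{p^s}(1+T)^{m_3(p^s)}. \]
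We have $\Phi_{p^s}(1)=p$, and the coefficient of $T^k$ in $U$ is
$\delta/(1-p^{k-1})$. So~\eqref{eqVal} gives $v_p(\delta)\geq v_p(c_3)$.
\end{Prf}

\begin{Cor}\label{corFirst}
If there is a triple of size $2^{k-1}$ then $k\in\{2,4,6,8,10,14\}$.
\end{Cor}
\begin{Prf}
We know that $k$ is even. The values $k=12$ and $k=16$ are excluded by
$B_{12}=-691/2730$ and $B_{16}=-3617/510$. For even $k\geq18$ we have
$|B_k|/k>2(k-1)!/(2\pi)^k>1$. So $v_p(B_k/k)>0$ for some prime $p$, and $p$ is
odd because $v_2(B_k)=-1$.
\end{Prf}

\section{Types $D_{16}$, $D_{64}$ and $D_{4096}$}\label{secSmall}

These types correspond to $k=6$, $8$ and $14$. We put
$\Delta_i=\Delta_{e_i}$ and consider the Laurent polynomial
\[ R=u_1\Delta_1+u_2\Delta_2+u_3\Delta_3\in\Z[t,t^{-1}]. \]
A permutation of $f_1,f_2,f_3$ changes $R$ at most by a sign.

\begin{La}\label{laLeading}
With $\kappa=1/(2^k(2^k-1))$ we have
\[ R(e^x)=2k\kappa^2\left(\frac1{B_{2k}}-\frac1{B_k}\right)c_1c_2c_3\,x^{3k}
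   +O(x^{3k+1}). \]
\end{La}
\begin{Prf}
Write $u_i(e^x)=c_ix^k\exp\ell_i(x)$ with an even power series $\ell_i$ without
constant term. Let $\mathcal B$ be the linear operator on such series which
multiplies $x^j$ by $2j/B_j$. By~\eqref{eqSinh} we have
$\Delta_i(e^x)=2k+\mathcal B\ell_i$.

Now $w_i(e^x)=2^k\exp(\ell_i(2x)-\ell_i(x))$ and
$w_{i+2}/w_{i+1}=1+2^{-k}c_ix^k+\ldots$. Hence
$\ell_{i+2}-\ell_{i+1}=\kappa c_ix^k+\ldots$. In particular,
\[ y_1:=\ell_1-\ell_3=\kappa c_2x^k+\ldots,\qquad
   y_2:=\ell_2-\ell_3=-\kappa c_1x^k+\ldots. \]
From $u_1+u_2+u_3=0$ we get $c_1e^{y_1}+c_2e^{y_2}+c_3=0$ and
$c_1+c_2+c_3=0$. Put $\omega=\kappa^2c_1c_2c_3$. Modulo $x^{2k+1}$ we obtain
\[ c_1y_1^2+c_2y_2^2\equiv-\omega x^{2k},\qquad
   c_1y_1+c_2y_2\equiv\tfrac12\omega x^{2k}. \]
Finally,
\[ R=u_1(\Delta_1-\Delta_3)+u_2(\Delta_2-\Delta_3)
    =x^ke^{\ell_3}\left(c_1e^{y_1}\mathcal By_1+c_2e^{y_2}\mathcal By_2\right), \]
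and modulo $x^{2k+1}$ the bracket is
\[ \mathcal B(c_1y_1+c_2y_2)+c_1y_1\mathcal By_1+c_2y_2\mathcal By_2
   \equiv\frac{4k}{B_{2k}}\cdot\frac{\omega}{2}\,x^{2k}
   -\frac{2k}{B_k}\,\omega\,x^{2k}. \qedhere \]
\end{Prf}

\begin{Rem}\label{remTheta}
The following motivation is not used in the proofs. If the factors
$t^{a/2}-t^{-a/2}$ are replaced by Jacobi theta functions, then $-R$ is the
first order term, in the nome, of the deformed sum $u_1+u_2+u_3$. For $k=4$ the
coefficient in Lemma~\ref{laLeading} vanishes, because $B_4=B_8$. This fits
with Weierstrass' three-term identity for products of four theta functions, and
with the triples of size $8$ which come from triality in type $D_4$.
\end{Rem}

We call an odd prime $p$ \emph{admissible} if the order of $2$ modulo $p$ is at
least $3n$ and $2^{p-1}\not\equiv1\pmod{p^2}$. In the next three lemmas $p$ is
admissible. We use Chebotarev's theorem: for $\xi$ of prime order $p$, every
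square submatrix of $(\xi^{ab})_{0\leq a,b<p}$ is invertible,
see~\cite[Lemma~1.3]{tao}.

\begin{La}\label{laSparse}
Let $y\in\C[t,t^{-1}]$ have at most $3n$ terms, and let $\zeta$ have order
$p^s$, $s\geq1$. If $y$ has order at least $M$ at all points $\zeta^{2^i}$,
$i\geq0$, then it has order at least $M$ at all $p^s$-th roots of unity.
\end{La}
\begin{Prf}
By considering $\theta^jy$ for $j<M$ we may assume $M=1$. Put $q=p^{s-1}$ and
write $y=\sum_{b=0}^{q-1}t^by_b(t^q)$. Since $2^{p-1}\not\equiv1\pmod{p^2}$,
the powers of $2$ modulo $p^s$ include all classes which are congruent to $1$
modulo $p$. So the set of the $\zeta^{2^i}$ is stable under multiplication by
$q$-th roots of unity. Fourier inversion over these roots shows that every
$y_b$ vanishes at all $\zeta^{q2^i}$. These are at least $3n$ different $p$-th
roots of unity, and $y_b$ has at most $3n$ terms. By Chebotarev's theorem
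$y_b(t)$ is divisible by $t^p-1$. Hence $y$ is divisible by $t^{p^s}-1$.
\end{Prf}

Applying this to $u_i$ we obtain
\begin{equation}\label{eqMonotone}
k=m_i(1)\geq m_i(p)\geq m_i(p^2)\geq\ldots.
\end{equation}
We say that a level $s\geq0$ is \emph{common} if
$m_1(p^s)=m_2(p^s)=m_3(p^s)\geq1$, and then we write $m(s)$ for this number.
Level $0$ is common. By~\eqref{eqMonotone} and Lemma~\ref{laOdd}, all levels
below a common level are common. Let $r=u_1/u_2$, so that $u_3/u_2=-1-r$.

\begin{La}\label{laCommon}
Let $s$ be a common level. There is $\beta_s\in\Q\setminus\{0,-1\}$ such that
$u_1-\beta_su_2$ has order at least $2m(s)$ at every $p^s$-th root of unity. In
particular, $r(\zeta e^x)=\beta_s+O(x^{m(s)})$ for all $\zeta$ of order $p^s$.
\end{La}
\begin{Prf}
Let $m=m(s)$, let $\zeta$ have order $p^s$, and put $\beta_s=r(\zeta)$. This
value is finite and different from $0$ and $-1$, since the three $u_i$ have the
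same order at $\zeta$. We have $r(t^2)/r(t)=w_1/w_2=1-u_3/w_2$. So
Lemma~\ref{laOdd} gives
\[ r(\zeta^{2^{i+1}}e^{2x})=r(\zeta^{2^i}e^x)+O(x^m)\qquad(i\geq0). \]
Choose $h\geq1$ with $\zeta^{2^h}=\zeta$. Then
$r(\zeta e^{2^hx})=r(\zeta e^x)+O(x^m)$, so the coefficients of
$x,\ldots,x^{m-1}$ in $r(\zeta e^x)$ vanish. It follows that
$r(\zeta^{2^i}e^x)=\beta_s+O(x^m)$ for all $i$. Thus $u_1-\beta_su_2$ has order
at least $2m$ at all $\zeta^{2^i}$. It has at most $3n$ terms, so by
Lemma~\ref{laSparse} (which is not needed for $s=0$) the same holds at all
$p^s$-th roots of unity. In particular, $r$ takes the value $\beta_s$ at all
conjugates of $\zeta$, and so $\beta_s\in\Q$.
\end{Prf}

\begin{La}\label{laVanish}
Let $\zeta$ have order $p^s$, $s\geq1$. Then $R$ has order at least
$m_1(p^s)+m_2(p^s)+m_3(p^s)$ at $\zeta$.
\end{La}
\begin{Prf}
We use the expression
\begin{equation}\label{eqR}
R=u_1(\Delta_1-\Delta_2)+u_3(\Delta_3-\Delta_2).
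\end{equation}
By Lemma~\ref{laOdd} there are two cases to consider.

\emph{Only one $u_i$ vanishes at $\zeta$.} We may assume that it is $u_3$, and
we put $m=m_3(p^s)$. Let $0\leq s'\leq s$. Then $m_3(p^{s'})\geq m$
by~\eqref{eqMonotone}. So either $s'$ is common with $m(s')\geq m$, or
$m_1(p^{s'})=m_2(p^{s'})=0$. At the roots of unity of order $p^{s'}$ we have
$r=\beta_{s'}+O(x^m)$ in the first case, and $r=-1-u_3/u_2=-1+O(x^m)$ in the
second. Since $\Lambda_{e_1-e_2}=\log|r|$, the sequence $e_1-e_2$ is $m$-flat
at all levels $0,\ldots,s$. By Corollary~\ref{corFranz} the polynomial
$\Delta_1-\Delta_2$ has order at least $m$ at $\zeta$. By~\eqref{eqR} so does
$R$.

\emph{The level $s$ is common.} Put $m=m(s)$ and $\beta=\beta_s$. All levels
$s'\leq s$ are common with $m(s')\geq m$. By Lemma~\ref{laCommon} the sequences
$e_1-e_2$ and $e_3-e_2$ are $m$-flat at these levels. So
Corollary~\ref{corFranz} shows that $\Delta_1-\Delta_3$ has order at least $m$
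at $\zeta$.

Now consider the rational sequence $d=\beta(e_1-e_2)-(1+\beta)(e_3-e_2)$. We
have $\Lambda_d=\phi(r)$, where
\[ \phi(y)=\beta\log|y|-(1+\beta)\log|1+y|,\qquad \phi'(\beta)=0. \]
We claim that $d$ is $2m$-flat at every level $s'\leq s$. At the roots of unity
of order $p^{s'}$ we have $r=\beta_{s'}+O(x^{m(s')})$. This proves the claim if
$m(s')\geq2m$. Let $m(s')<2m$. At these roots $u_1-\beta u_2$ has order at
least $2m$, by Lemma~\ref{laCommon}, while $u_2$ has order $m(s')$. So
$\beta_{s'}=\beta$, and the claim follows from $\phi'(\beta)=0$ and
$m(s')\geq m$.

By Corollary~\ref{corFranz} the polynomial $\Delta_d$ has order at least $2m$
at $\zeta$. We can rewrite~\eqref{eqR} as
\[ R=u_2\cdot\bigl(\Delta_d+(r-\beta)(\Delta_1-\Delta_3)\bigr), \]
and this has order at least $3m$ at $\zeta$.
\end{Prf}

\begin{Pro}\label{proSecond}
There is no triple of size $2^{k-1}$ for $k=6$, $8$ or $14$.
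\end{Pro}
\begin{Prf}
Suppose that there is one, and let $p$ be admissible. By
Lemmas~\ref{laLeading} and~\ref{laVanish}, $R$ is divisible in $\Z[t,t^{-1}]$
by
\[ (t-1)^{3k}\prod_{s\geq1}\Phi_{p^s}^{\,m_1(p^s)+m_2(p^s)+m_3(p^s)}. \]
By~\eqref{eqVal}, the coefficient of $x^{3k}$ in $R(e^x)$ therefore has
valuation at least $v_p(c_1c_2c_3)$. Since $p>3n>2k$ and $v_p(\kappa)\leq0$,
Lemma~\ref{laLeading} gives
\[ v_p\left(\frac1{B_{2k}}-\frac1{B_k}\right)\geq0. \]
So it is enough to find an admissible prime which divides the numerator of
$B_{2k}$ but not that of $B_k$. We take the following ones.
\[ \begin{array}{r|r|c|c|r|c}
k & 3n & B_k & B_{2k} & p & p-1\\ \hline
6 & 96 & 1/42 & -691/2730 & 691 & 2\cdot3\cdot5\cdot23\\
8 & 384 & -1/30 & -3617/510 & 3617 & 2^5\cdot113\\
14 & 24576 & 7/6 & -7\cdot9349\cdot362903/870 & 362903 & 2\cdot421\cdot431
\end{array} \]
A divisor of $p-1$ which is smaller than $3n$ divides one of $30$, $46$, $69$
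in the first row, one of $32$, $226$ in the second row, and one of $2\cdot421$,
$2\cdot431$ in the third row. We have
\[ \begin{array}{ll}
2^{30}\equiv379,\quad 2^{46}\equiv149,\quad 2^{69}\equiv371 & \pmod{691},\\
2^{32}\equiv433,\quad 2^{226}\equiv2941 & \pmod{3617},\\
2^{421}\equiv128985,\quad 2^{431}\equiv346851 & \pmod{362903}.
\end{array} \]
None of these residues is $\pm1$, so in each row the order of $2$ is at least
$3n$. Finally, $1093$ and $3511$ are the only primes below $6\cdot10^9$ with
$2^{p-1}\equiv1\pmod{p^2}$, see~\cite{lehmer}. So the three primes are
admissible.
\end{Prf}

\section{Four multisets}\label{secFour}

To handle the two remaining sizes we use the classical cubic resolvent of four
quantities.

\begin{La}\label{laResolvent}
Let $n\geq2$. If $F(n)\geq4$ then $F(2n^2)\geq3$.
\end{La}
\begin{Prf}
Let $f_1,\ldots,f_4$ be different multisets of $n$ integers with the same
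pairwise sums. Then
\[ g_1=f_1f_2+f_3f_4,\qquad g_2=f_1f_3+f_2f_4,\qquad g_3=f_1f_4+f_2f_3 \]
are multisets of size $2n^2$. We have
\[ g_1-g_2=(f_1-f_4)(f_2-f_3)\neq0,\qquad g_1+g_2=(f_1+f_4)(f_2+f_3). \]
Multiplying the equations~\eqref{eqPair} for $(f_1,f_4)$ and $(f_2,f_3)$ we
obtain~\eqref{eqPair} for $(g_1,g_2)$. The same argument applies to the other
two pairs.
\end{Prf}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thmSums}]
The lower bounds are those of~\cite{selfstraus} and~\cite{gfs}. Let
$n=2^{k-1}\geq4$. By Corollary~\ref{corFirst} and Proposition~\ref{proSecond}
there is no triple of size $n$ unless $k=4$ or $k=10$, that is, $n=8$ or
$n=512$. For these two values $2n^2$ is $2^7$ and $2^{19}$, respectively. We
have just seen that there are no triples of these sizes. So
Lemma~\ref{laResolvent} gives $F(8)\leq3$ and $F(512)\leq3$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thmMain}]
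For $l=4^m$, $m\geq2$, the upper bounds follow from~\eqref{eqNF} and
Theorem~\ref{thmSums} with $n=2l\geq32$. The bound $N(G)\geq2$, and the
equality $N(G)=1$ for the other groups not of type $A$, are contained
in~\cite[Thm.~1]{luebeck}.
\end{proof}

\begin{Rem}\label{remGap}
Type $D_{256}$ corresponds to $k=10$. Here $B_{10}/10=1/132$, so
Proposition~\ref{proFirst} gives no contradiction. The prime divisors $283$ and
$617$ of the numerator of $B_{20}$ are too small to be admissible, and without
Lemma~\ref{laSparse} we cannot show that the numbers $\beta_s$ in
Lemma~\ref{laCommon} are rational. This note does not decide whether
$F(512)=2$, or whether $N(G)=2$ in type $D_{256}$.
\end{Rem}

\section{AI disclosure}

This note, including its proofs, was written by the AI system Claude. No
software was used for the computations in the proof of
Proposition~\ref{proSecond}.

\end{document}
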